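\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm, url}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tp}{tp}

\makeatletter
\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\begin{document}

\title{Indiscernibles and Distinct Volumes via Majority Votes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\blfootnote{2020 \emph{Mathematics Subject Classification:} 03C45, 03E02, 03E75}
\blfootnote{\emph{Key Words and Phrases:} indiscernibles, stability, singular cardinals, distinct volumes}

\begin{abstract}
Gasarch and Ulrich proved that if $T$ is stable and $\Delta$ is a finite set of formulas, then every infinite subset of a model of $T$ has a subset of the same cardinality which is $\Delta$-indiscernible up to an equivalence relation with infinitely many classes, all infinite. Their proof iterates a theorem of Shelah for regular cardinals. We give a short proof that uses only the failure of the order property, and that yields Shelah's theorem along the way. The points are chosen greedily, so that the truth value of each formula is given by a majority vote among finitely many points fixed in advance. We also recover the application to distinct volumes in $\R^d$.
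\end{abstract}

\section{Introduction}

By the volume of an $a$-element subset of $\R^d$ we mean the $(a-1)$-dimensional volume of its convex hull. Call $X \subseteq \R^d$ \emph{$a$-rainbow} if no two of its $a$-element subsets have the same nonzero volume. For rainbow subsets of finite sets, see Conlon et al.~\cite{CFGHUZ}. The infinite problem goes back to Erd\H{o}s \cite{Erdos}, who settled it for distances:

\begin{theorem}\label{ErdosTheorem}
Every infinite subset of $\R^d$ has a $2$-rainbow subset of the same cardinality.
\end{theorem}

Erd\H{o}s also showed that the analogous statement for areas is true at regular cardinals and false at singular ones. His counterexample lies on a family of parallel lines, so that two points behave differently according to whether they share a line. Gasarch and Ulrich \cite{GU} showed that in any stable theory, one equivalence relation of this kind accounts for all the structure that cannot be removed by passing to a subset of the same size. Here is their theorem; the terms are defined in Section~\ref{ModelTheory}.

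\begin{theorem}\label{Main}
Let $M$ be a model of a stable theory, $\Delta$ a finite set of formulas, $\kappa$ an infinite cardinal, and $1 \leq d < \omega$. Suppose $A \subseteq M$ and $X \subseteq M^d$ satisfy $|A| < \cof(\kappa)$ and $|X| \geq \kappa$. Then there are $Y \subseteq X$ of size $\kappa$ and an equivalence relation $E$ on $Y$ with $\cof(\kappa)$-many classes, all infinite, such that $Y$ is $(\Delta, E)$-indiscernible over $A$. If $\kappa$ is regular, then $Y$ can be taken to be $\Delta$-indiscernible over $A$.
\end{theorem}

The regular case is due to Shelah \cite[Theorem II.2.19]{Shelah}, and the singular case is \cite[Theorem 2.6]{GU}. (In the arXiv version, whose numbering we use, the statement asks for $\aleph_0$-many classes while the proof produces $\cof(\kappa)$-many. We check at the end of Section~\ref{ModelTheory} that the latter number is the correct one.)

The proof in \cite{GU} cuts $X$ into blocks of increasing regular size. If $r$ bounds the arities in $\Delta$, it applies Shelah's theorem to every block in each of $r+1$ rounds, reserving new points between rounds, and then applies it once more to the reserved points. This handles the tuples that list their blocks in increasing order. The order is removed by a second theorem of Shelah, that order-indiscernible sequences in stable theories are indiscernible sets.

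In Section~\ref{ModelTheory} we prove both cases of Theorem~\ref{Main} without using either of Shelah's theorems. We reserve one finite set in each block and make one greedy pass through the blocks. A formula then holds of the chosen points exactly when it holds of most tuples of reserved points from the same blocks. This description does not mention the order in which the points were chosen, so no order has to be removed. We need no ranks, forking, counting of types, stationary sets or Ramsey's theorem.

We keep three ideas from \cite{GU}: cutting into blocks, exchanging chosen points for reserved ones starting with the latest, and applying the regular case to representatives of the blocks. Our two lemmas are versions of standard facts, and we give their sources along with their proofs. Majority truth values are central to the stable regularity lemma of Malliaris and Shelah \cite{MS}, and Ackerman, Freer and Patel \cite{AFP} show that iterated majorities over suitable finite sets do not depend on the order of iteration. Our contribution is the observation that a single vote can replace the rounds of \cite{GU} together with the two theorems on which that proof rests.

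In Section~\ref{Rainbow} we deduce the results of \cite{GU} on rainbow subsets of arbitrary infinite sets, including Theorem~\ref{ErdosTheorem}. All arguments take place in ZFC.

\section{Indiscernibles from majority votes}\label{ModelTheory}

We begin with the definitions. Fix a model $M$ of a stable theory $T$, a finite set $\Delta$ of formulas, and $r \geq 1$ such that each member of $\Delta$ has at most $r$ free variables. Elements of $M^d$ are called \emph{points}, and the variables $x_i$ range over points.

Given $B \subseteq M$, a \emph{$\Delta$-formula over $B$} is a formula $\psi(x_0, \ldots, x_{n-1})$ obtained from a member of $\Delta$, or from its negation, by replacing each free variable with a coordinate of some $x_i$ or with an element of $B$. We write $\tp_\Delta(y_0, \ldots, y_{n-1}/B)$ for the set of these formulas satisfied by the points $y_0, \ldots, y_{n-1}$. A $\Delta$-formula mentions at most $r$ of the $x_i$, so in comparing types it is enough to consider $1 \leq n \leq r$.

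Let $E$ be an equivalence relation on $Y \subseteq M^d$. The \emph{pattern} of a tuple $(y_0, \ldots, y_{n-1})$ of distinct points of $Y$ is $\{(i,j) : y_i \mathrel{E} y_j\}$.
\begin{itemize}
\item $Y$ is \emph{$\Delta$-indiscernible over $A$} if, for tuples $\overline{y}$ of distinct points of $Y$, the type $\tp_\Delta(\overline{y}/A)$ depends only on the length of $\overline{y}$.
\item $Y$ is \emph{$(\Delta, E)$-indiscernible over $A$} if this type depends only on the pattern of $\overline{y}$.
\end{itemize}

A \emph{$\Delta$-set over $B$} is a set of points defined by a $\Delta$-formula $\psi(x_0)$ over $B$. When $B = M$ we just say \emph{$\Delta$-set}. The $\Delta$-sets over $B$ are closed under complement, and there are at most $2|\Delta|(d+|B|)^r$ of them.

A \emph{ladder} is a sequence of pairs $(u_i, F_i)$, with $u_i \in M^d$ and $F_i \subseteq M^d$, such that $u_i \in F_j$ if and only if $i \leq j$. Stability says that no formula has the order property, that is, the sets defined by the instances of any one formula form ladders of bounded length only. The $\Delta$-sets are defined by instances of finitely many formulas, and a subsequence of a ladder is a ladder. So by the pigeonhole principle we can fix $1 \leq N < \omega$ such that
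\[
\text{there is no ladder of $\Delta$-sets of length $N$.}
\]
This is our only use of stability.

Say that $F$ is \emph{small in} an infinite set $Z$ if $|F \cap Z| < |Z|$. The first lemma gives a weak form of Shelah's convergent sets \cite[Chapter V.A]{ShelahAEC}. Its proof adapts the usual passage from a tree to a ladder, as in \cite[Lemma 6.7.9]{Hodges}.

\begin{lemma}\label{Unsplit}
Every infinite $X \subseteq M^d$ has a subset $Z$ of the same size such that, for each $\Delta$-set $F$, either $F$ or its complement is small in $Z$.
\end{lemma}

\begin{proof}
Call a subset of $X$ \emph{large} if it has size $|X|$. Say that $F$ \emph{splits} $Z$ if $Z \cap F$ and $Z \setminus F$ are both large, and that a family \emph{shreds} a large set $Z$ if each large subset of $Z$ is split by a member of the family. If the lemma fails, then the family $\mathcal{G}_0$ of all $\Delta$-sets shreds $Z_0 = X$.

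Suppose $\mathcal{G}_n$ shreds $Z_n$. Pick $u_n \in Z_n$, and divide $\mathcal{G}_n$ into the sets that contain $u_n$ and the sets that omit it. One of these two parts, which we call $\mathcal{G}_{n+1}$, shreds some large $Z \subseteq Z_n$. Indeed, if the first part does not shred $Z_n$, then its members all fail to split some large $Z \subseteq Z_n$; they split no subset of $Z$ either, so the second part shreds $Z$. Choose $F_n \in \mathcal{G}_{n+1}$ splitting $Z$. Let $Z_{n+1}$ be $Z \setminus F_n$ if $u_n \in F_n$, and $Z \cap F_n$ otherwise. Then $\mathcal{G}_{n+1}$ shreds $Z_{n+1}$, and we continue.

If $i \leq j$ then $F_i, F_j \in \mathcal{G}_{i+1}$, so $u_i \in F_j$ iff $u_i \in F_i$. If $i > j$ then $u_i \in Z_{j+1}$, so $u_i \in F_j$ iff $u_j \notin F_j$. Hence the pairs $(u_n, F_n)$ with $u_n \in F_n$ form a ladder, and so do the pairs $(u_n, M^d \setminus F_n)$ with $u_n \notin F_n$. One of these ladders is infinite, a contradiction.
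\end{proof}

The second lemma supplies the voters. Its proof is the recursion commonly used to show that types of stable formulas are definable; see \cite[Section 1.2]{Pillay}, or \cite[Section 7]{BU} for definitions by majority.

\begin{lemma}\label{Voters}
Every infinite $Z \subseteq M^d$ contains distinct points $c_0, c_1, \ldots$ such that each $\Delta$-set which is small in $Z$ contains fewer than $N$ of them.
\end{lemma}

\begin{proof}
For each finite $s \subseteq Z$ that lies in some $\Delta$-set small in $Z$, fix one such set $F_s$. Choose $c_n \in Z$ distinct from $c_0, \ldots, c_{n-1}$ and outside $F_s$ for every $s \subseteq \{c_0, \ldots, c_{n-1}\}$ for which $F_s$ is defined. This is possible since a finite union of small sets is small. Suppose a small $\Delta$-set contains $N$ of these points, say $u_0, \ldots, u_{N-1}$ in order of choice. Then each $F_{\{u_0, \ldots, u_j\}}$ is defined, and it contains $u_i$ exactly when $i \leq j$. This is a ladder of length $N$, a contradiction.
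\end{proof}

We now come to the main step. The case $\lambda = 1$ is allowed, and is Shelah's theorem.

\begin{theorem}\label{Blocks}
Let $A \subseteq M$, let $\lambda \geq 1$ be a cardinal, and let $(\kappa_\alpha : \alpha < \lambda)$ be a strictly increasing sequence of infinite regular cardinals, all greater than $|A|$ and $\lambda$. Suppose the sets $X_\alpha \subseteq M^d$ are disjoint and $|X_\alpha| = \kappa_\alpha$. Then there are $Y_\alpha \subseteq X_\alpha$ of size $\kappa_\alpha$ such that, for distinct points $y_i \in Y_{\alpha_i}$ $(i < n)$, the type $\tp_\Delta(y_0, \ldots, y_{n-1}/A)$ depends only on $(\alpha_0, \ldots, \alpha_{n-1})$.
\end{theorem}

\begin{proof}
By Lemma~\ref{Unsplit}, we can shrink each $X_\alpha$ so that every $\Delta$-set or its complement is small in $X_\alpha$. By Lemma~\ref{Voters}, choose $C_\alpha \subseteq X_\alpha$ of size $2rN$ such that each $\Delta$-set small in $X_\alpha$ contains fewer than $N$ points of $C_\alpha$.

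We choose points one at a time, filling the sets $Y_\alpha$ in increasing order of $\alpha$ and spending $\kappa_\alpha$ steps on $Y_\alpha$. At a step for $Y_\alpha$, let $B$ consist of $A$, the coordinates of the points of $\bigcup_{\beta < \lambda} C_\beta$, and the coordinates of all points chosen so far. Our assumptions give $|B| < \kappa_\alpha$, so there are fewer than $\kappa_\alpha$ many $\Delta$-sets over $B$. As $\kappa_\alpha$ is regular, we can choose a new point $y \in X_\alpha$ outside all those that are small in $X_\alpha$. Then:
\begin{equation}\label{Agree}
\text{each $\Delta$-set over $B$ separates $y$ from fewer than $N$ points of $C_\alpha$.} \tag{$*$}
\end{equation}
Indeed, either the set or its complement is small in $X_\alpha$, and $y$ lies on the other side.

Now let $\psi(x_0, \ldots, x_{n-1})$ be a $\Delta$-formula over $A$ with $1 \leq n \leq r$, and let $y_i \in Y_{\alpha_i}$ be distinct. It suffices to show that
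\[
\text{$\psi(\overline{y})$ has the same truth value as $\psi(\overline{c})$ for more than half of all } \overline{c} \in C_{\alpha_0} \times \cdots \times C_{\alpha_{n-1}}.
\]
This assertion is unaffected by renumbering the variables and the points together, so we can suppose $y_0, \ldots, y_{n-1}$ were chosen in that order. Pick $\overline{c}$ uniformly at random, and for $k \leq n$ let $t_k$ be the truth value of
\[
\psi(y_0, \ldots, y_{k-1}, c_k, \ldots, c_{n-1}).
\]
Fix $k < n$ and the entries of $\overline{c}$ other than $c_k$. Then $\psi(y_0, \ldots, y_{k-1}, x, c_{k+1}, \ldots, c_{n-1})$ defines a $\Delta$-set over the set $B$ used in choosing $y_k$. So by \eqref{Agree}, the probability that $t_k \neq t_{k+1}$ is less than $N/(2rN) = 1/(2r)$. Summing over $k$, the probability that $t_0 \neq t_n$ is less than $1/2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
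If $\kappa$ is regular, then Theorem~\ref{Blocks} with $\lambda = 1$ gives $Y \subseteq X$ of size $\kappa$ which is $\Delta$-indiscernible over $A$. Any partition of $Y$ into $\kappa$-many infinite classes serves as $E$.

Suppose $\kappa$ is singular, and let $\lambda = \cof(\kappa)$. Take a strictly increasing sequence $(\kappa_\alpha : \alpha < \lambda)$ of regular cardinals above $\lambda$ with supremum $\kappa$, and disjoint sets $X_\alpha \subseteq X$ of size $\kappa_\alpha$. Let the sets $Y_\alpha$ be as in Theorem~\ref{Blocks}. Choose distinct $b_{\alpha, 0}, \ldots, b_{\alpha, r-1} \in Y_\alpha$, and let $\mathbf{b}_\alpha \in M^{dr}$ be their concatenation. Since $\lambda$ is regular and $|A| < \lambda$, the regular case (with $dr$ in place of $d$) gives $I \subseteq \lambda$ of size $\lambda$ such that $\{\mathbf{b}_\alpha : \alpha \in I\}$ is $\Delta$-indiscernible over $A$.

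Let $Y = \bigcup_{\alpha \in I} Y_\alpha$, and let the classes of $E$ be these sets $Y_\alpha$. As $I$ is cofinal in $\lambda$, we have $|Y| = \kappa$. If $n \leq r$ and the points $y_i \in Y_{\alpha_i}$ are distinct, with each $\alpha_i \in I$, then
\[
\tp_\Delta(y_0, \ldots, y_{n-1}/A) = \tp_\Delta(b_{\alpha_0, 0}, \ldots, b_{\alpha_{n-1}, n-1}/A).
\]
By the choice of $I$, the right side depends only on which of the $\alpha_i$ are equal, that is, on the pattern of $\overline{y}$.
\end{proof}

For singular $\kappa$, the number of classes cannot be lowered. Let $T$ be the theory of an equivalence relation $R$ with infinitely many classes, all infinite, and let $\Delta = \{R(x,y)\}$. Let $X$ have size $\kappa$ and be a union of $\cof(\kappa)$-many $R$-classes, each of size less than $\kappa$. A $\Delta$-indiscernible subset of $X$ either lies in one $R$-class or meets each $R$-class at most once, so it has size less than $\kappa$. Every $E$-class is $\Delta$-indiscernible, so at least $\cof(\kappa)$-many are needed.

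\section{Recovering large rainbow sets}\label{Rainbow}

In this section we return to volumes. Following \cite{GU}, call a set \emph{strongly $a$-rainbow} if it is $a$-rainbow and none of its $a$-element subsets has volume zero. Call it \emph{strictly $a$-rainbow} if it is strongly $a'$-rainbow for $2 \leq a' \leq a$ and lies in an affine subspace of dimension $a-1$. As in \cite{GU}, we work in the field $\mathbb{C}$, whose theory is stable.

\begin{definition}
Let $q_a(x_0, \ldots, x_{a-1})$ be the determinant of the matrix $\big((x_i - x_0) \cdot (x_j - x_0)\big)_{1 \leq i, j < a}$. Let $\Delta_d$ consist of the formulas $q_a(\overline{x}) = 0$ and $q_a(\overline{x}) = q_a(\overline{y})$, for $2 \leq a \leq d+1$.
\end{definition}

The polynomial $q_a$ has integer coefficients, and on real points it is $((a-1)!)^2$ times the square of the volume. The next theorem combines Theorems 3.3 and 3.4 of \cite{GU}. The proof follows theirs in outline, with linear independence in place of Hilbert's basis theorem.

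\begin{theorem}\label{Volumes}
Let $X \subseteq \R^d$ be infinite. Then there are $Y \subseteq X$ with $|Y| = |X|$, a partition of $Y$ into infinite classes, and $2 \leq a_* \leq d+1$, such that each class is strictly $a_*$-rainbow and $Y$ is strongly $a$-rainbow for $2 \leq a \leq a_*$. There is one class if $|X|$ is regular, and there are $\cof(|X|)$-many otherwise.
\end{theorem}

\begin{proof}
By Theorem~\ref{Main}, take a $(\Delta_d, E)$-indiscernible $Y \subseteq X$ of size $|X|$, where $E$ has the stated number of classes, all infinite. Let $a_*$ be the largest size of an affinely independent subset of a single class, so $2 \leq a_* \leq d+1$. By indiscernibility, every class spans an affine subspace of dimension exactly $a_* - 1$. It remains to show that $Y$ is strongly $a$-rainbow for $2 \leq a \leq a_*$.

First suppose $\{u_0, \ldots, u_{a-1}\}$ is a minimal affinely dependent subset of $Y$, of size $a \leq a_*$. By indiscernibility, the whole class of $u_{a-1}$ lies in the affine span of $u_0, \ldots, u_{a-2}$. This span has dimension $a - 2 < a_* - 1$, a contradiction. So none of the volumes in question is zero.

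Next suppose two different $a$-element subsets of $Y$ have the same volume. List them as $(\overline{u}, w)$ and $\overline{v}$, where $\overline{u} = (u_0, \ldots, u_{a-2})$ and $w$ does not occur in $\overline{v}$. Pick $w' \mathrel{E} w$ outside both sets. By indiscernibility,
\[
q_a(\overline{u}, w') = q_a(\overline{v}) = q_a(\overline{u}, w).
\]
We choose pairwise disjoint tuples $(\overline{u}^n, w^n)$ of distinct points of $Y$, for $n < \omega$, such that $\overline{u}^n$ has the pattern of $\overline{u}$ and $w^n \mathrel{E} u^n_0$. There are two cases.
\begin{itemize}
\item If $w$ is equivalent to an entry of $\overline{u}$, renumber so that $w \mathrel{E} u_0$, and take each $u^n_j$ in the class of $u_j$.
\item Otherwise $E$ has more than one class, hence infinitely many, and we use disjoint sets of classes for different $n$.
\end{itemize}
In both cases $(\overline{u}^n, u^m_0, w^m)$ has the pattern of $(\overline{u}, w, w')$ whenever $m \neq n$. So the polynomial
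\[
P_n(x, x') = q_a(\overline{u}^n, x) - q_a(\overline{u}^n, x')
\]
vanishes at $(u^m_0, w^m)$ for $m \neq n$, while $P_n(u^n_0, w^n) = -q_a(\overline{u}^n, w^n) \neq 0$. Thus the $P_n$ are linearly independent. This is impossible, as they are polynomials of bounded degree in $2d$ variables.
\end{proof}

Taking $a = 2$ gives Theorem~\ref{ErdosTheorem}.

\end{document}
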